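\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf Challenging least squares: a deviation study\\ of the general linear model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\sc Abstract:}
We determine the order of the minimax deviations, in Euclidean norm, for any vector parameter of any linear model with independent heavy-tailed vector observations. Nothing is assumed about the design, the dimensions or the sample size. At confidence level $1-\epsilon$, the answer is the Gaussian confidence radius of generalized least squares, computed after the noise levels of the observations have been multiplied by the worst possible factors whose product is at most a power of $1/\epsilon$. One M-estimator reaches this radius at all levels at once, and Gaussian scale mixtures show that no estimator does better. A bound on the noise covariance is enough when each measurement is taken three times. A moment of order larger than four is enough when it is taken once. Neither condition can be weakened. The result is a Gauss--Markov theorem for deviations. It contains the sub-Gaussian estimation of a mean vector under a known covariance bound, applies to Kalman filtering, and extends to affine estimation over arbitrary parameter sets.
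}

\section{Introduction}

The subject of this paper is the estimation of a parameter of a linear model when only a few moments of the noise are controlled. In mean square the question is closed. The Gauss--Markov estimator has a risk that depends on the noise only through its covariance, and it is minimax for Gaussian noise. Its deviations are another matter. Being linear, it inherits the tails of the noise, and its confidence radius at level $1-\epsilon$ may grow as a power of $1/\epsilon$.

For the simplest linear model, a sample with a common mean, Catoni \cite{Cat12} showed that this is a defect of the estimator and not of the problem: a variance bound is enough for an M-estimator to have Gaussian deviations. Lugosi and Mendelson \cite{LM19} proved the same for mean vectors, with a bound that does not involve the dimension. Both results exploit the fact that each observation can be checked against many others playing the same role. A general linear model has no such symmetry. It may have almost as many parameters as observations, so that neither a preliminary estimate nor a split into subsamples is available. Some observations may be checked only through long chains of others, as in a network or a state space model. We would like to know the best possible deviations in every such case.

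We consider observations
\begin{equation}\label{model}
Y_{ij}=\mu_i+\xi_{ij}\in\R^{d_i},\qquad 1\le i\le n,\quad 1\le j\le m,
\end{equation}
where $m$ is the number of times each measurement is taken. The noise vectors are independent, need not be identically distributed or symmetric, and satisfy for some $p\ge2$
\begin{equation}\label{noise}
\E(\xi_{ij})=0,\qquad \E\bigl(|\ip{a}{\xi_{ij}}|^p\bigr)\le|a|^p,\quad a\in\R^{d_i}.
\end{equation}
The vector $\mu=(\mu_i)$ belongs to a known subset $K$ of $\cE=\R^{d_1}\times\dots\times\R^{d_n}$. We estimate $\theta=T\mu$, where $T:\cE\to\R^d$ is linear. The minimax radius $r(\epsilon)$ is the infimum of the numbers $r$ for which some estimator satisfies $\P(|\widehat\theta-\theta|>r)\le\epsilon$ for all $\mu\in K$ and all noise distributions obeying \eqref{noise}.

A linear model is the case when $K$ is a subspace. Let then $\Sigma(s)$ be the covariance of the Gauss--Markov estimator of $\theta$ when each $\mu_i$ is observed once with noise covariance $s_i^2I$, and put
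\begin{align}
\cS_t&=\Bigl\{s\in[1,\infty)^n:\ \prod_{i=1}^n s_i\le e^t\Bigr\},\label{St}\\
\Gamma(t)&=\sup_{s\in\cS_t}\sqrt{\Tr\Sigma(s)+t\,\|\Sigma(s)\|}.\label{GammaLin}
\end{align}
The square root is the order of the Gaussian confidence radius at level $1-e^{-t}$. Our main result is that, if $pm>4$, every linear model satisfies
\begin{equation}\label{main}
c\,\Gamma\bigl(c\log(\epsilon^{-1})\bigr)\ \le\ r(\epsilon)\ \le\ C\,\Gamma\bigl(C\log(\epsilon^{-1})\bigr),\qquad 0<\epsilon\le1/100,
\end{equation}
with positive constants depending only on $p$ and $m$.

The lower bound has a simple meaning. Under \eqref{noise}, an observation may be $s$ times noisier than usual with probability $s^{-p}$, so an event of probability $\epsilon$ can hide a set of such accidents whose product is a power of $1/\epsilon$. The upper bound says that heavy tails can do nothing worse. Not knowing where the accidents occurred costs only constants, and so do asymmetry and outliers that are aligned in an unknown direction.

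The condition $pm>4$ covers a mere covariance bound ($p=2$) with three replicates. Grouping an i.i.d.\ sample in triples therefore gives back the rates of \cite{Cat12,LM19} when a covariance bound is known. It also covers all models without replicates when $p>4$. We show that \eqref{main} holds up to logarithmic factors when $pm=4$, and that it is false as stated whenever $pm\le4$.

Three tools enter the proof. A minimax argument turns the construction of the estimator into a statement about pairs of noise vectors that explain the same data. A conditioning argument extracts the scales $s_i$ from such a pair. Finally, PAC-Bayesian inequalities with Gaussian perturbations, in the manner of \cite{AC11,CG17}, control all directions of the target space at once. The first tool goes back to the testing theory of Le Cam and Birg\'e, and its use to design estimators follows \cite{JN09,PW19,PZ26}. The second is the choice of a maximal restriction, which we borrow from combinatorics and communication complexity \cite{ALWZ21,GLMWZ16}.

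Heavy-tailed regression has been studied extensively, for instance in \cite{AC11,HS16,SZF20,PJL20,EME24,TLSJ26}. These works mostly consider a random or regular design, a sample that is large compared with the dimension or the sparsity, and the prediction error or the error on the whole coefficient vector. The Gaussian theory, on the other hand, deals with arbitrary designs and targets \cite{Don94,JN18}. General results for convex classes of distributions \cite{JN09,PW19,PZ26} concern real functionals. They do not apply here, because our observations are not identically distributed and their means are tied together by $K$. We are not aware of an earlier characterization of the minimax deviations of a vector parameter that holds for every design.

Our question also differs from that of robust filtering with Student likelihoods \cite{ABP13} or adversarial corruptions \cite{CKMY21}. We postulate neither a shape for the noise nor a clean Gaussian majority, and the moments \eqref{noise} are all that is known.

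Let us state the limits of the result. The bound in \eqref{noise} is assumed to be known. The constants are not sharp, and they act on $\log(\epsilon^{-1})$ as well as on the radius. The estimator is defined by a large optimization problem, and we make no claim about its computational cost.

\section{An M-estimator built from a prior distribution}

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. From now on $C$ denotes a numerical constant that may change from line to line. In this section and the next we assume that $pm>4$, and we put
$$
\tau=\min\Bigl\{1,\frac{pm-4}{4}\Bigr\},\qquad\gamma=2+\tau .
$$
Thus $2<\gamma\le3$ and $\gamma+\tau\le pm/2$.

It costs nothing to let $K$ be any non-empty subset of $\cE$. For a linear map $Wv=\sum_iW_iv_i$ from $\cE$ to $\R^d$, consider the bias and the covariance
$$
\Delta(W)=\sup_{v\in K-K}|Tv-Wv|,\qquad\Sigma_W(s)=\sum_{i=1}^ns_i^2\,W_iW_i^\top,
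$$
and define the finite non-decreasing function
\begin{equation}\label{Gamma}
\Gamma(t)=\sup_{s\in\cS_t}\ \inf_W\ \sqrt{\Delta(W)^2+\Tr\Sigma_W(s)+t\,\|\Sigma_W(s)\|}.
\end{equation}
When $K$ is a subspace, $\Delta(W)$ is finite only if $W$ is unbiased. By the Gauss--Markov theorem, $\Sigma(s)$ is then the smallest of the matrices $\Sigma_W(s)$, so that \eqref{Gamma} agrees with \eqref{GammaLin}.

Our estimator selects the value of $\mu$ whose residuals look most like noise. For an array $x=(x_{ij})\in\cE^m$, we measure this with two kinds of test functions,
\begin{align*}
f_w(x)&=e^{-|w|^2/2}\prod_{i=1}^n\Bigl(1+\ip{w_i}{x_{i1}}+\tfrac12\ip{w_i}{x_{i1}}^2\Bigr),&&w\in\cE,\\
f_{S,a}(x)&=\prod_{i\in S}\prod_{j=1}^m\frac{1+|\ip{a_i}{x_{ij}}|^p}{2},&&S\subset\{1,\dots,n\},\ |a_i|=1.
\end{align*}
The first kind comes from the influence function of \cite{Cat12}. After adding the limit $f_\infty=0$, we obtain a family $(f_\alpha)_{\alpha\in\cA}$ indexed by a compact metric space, and $f_\alpha(x)$ is non-negative and jointly continuous in $(\alpha,x)$. Independence and \eqref{noise} give
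\begin{equation}\label{evalue}
\E\bigl[f_\alpha(\xi)\bigr]\le1,\qquad\alpha\in\cA.
\end{equation}
A prior probability $\pi$ on $\cA$ defines a continuous contrast $h_\pi=\int f_\alpha\,\pi(d\alpha)$. Writing $Y-\nu$ for the array $(Y_{ij}-\nu_i)$, we take $\widehat\theta=T\widehat\mu$, where $\widehat\mu\in K$ satisfies
\begin{equation}\label{est}
h_\pi(Y-\widehat\mu)\le\inf_{\nu\in K}h_\pi(Y-\nu)+1.
\end{equation}
A measurable choice is the first suitable term of a fixed dense sequence in $K$.

\begin{prop}\label{upper}
Assume that $pm>4$. There is a prior $\pi$, depending only on $K$, $T$, $p$ and $m$, such that for any $\mu\in K$, any noise satisfying \eqref{noise} and any $\epsilon\le1/3$, with probability at least $1-\epsilon$,
$$
|\widehat\theta-\theta|\le\frac C\tau\,\Gamma\Bigl(\frac{18}\tau\log(\epsilon^{-1})\Bigr).
$$
\end{prop}

To find the prior, let us describe how an error can occur. Call two arrays $x,x'\in\cE^m$ \emph{confusable} if there is $v\in K-K$ such that
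$$
x_{ij}-x'_{ij}=v_i\quad\text{for all }i,j.
$$
The noise $\xi$ and the residual $Y-\widehat\mu$ are confusable, with $v=\widehat\mu-\mu$. Call \emph{$t$-coupling} a probability distribution supported by finitely many confusable pairs and satisfying
\begin{equation}\label{coupling}
\E\bigl[f_\alpha(x)\bigr]\le e^t\quad\text{and}\quad\E\bigl[f_\alpha(x')\bigr]\le e^t,\qquad\alpha\in\cA.
\end{equation}
No independence is required under a $t$-coupling. The next section proves the following.

\begin{prop}\label{noconf}
There is a numerical constant $C_0$ such that, for any $t\ge1$, the support of any $t$-coupling contains a pair for which
$$
|Tv|\le r_t:=\frac{C_0}\tau\,\Gamma\Bigl(\frac{2t}\tau\Bigr).
$$
\end{prop}

We will use twice the minimax theorem of Kneser and Fan \cite{Fan53}. It states that if $X$ is a compact convex set, $Z$ is a convex set, and the real function $F$ is concave and continuous on $X$ and convex on $Z$, then $\max_X\inf_ZF=\inf_Z\max_XF$.

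\begin{proof}[Proof of Proposition \ref{upper}]
For an integer $t\ge1$, let $\mathcal B_t$ be the set of confusable pairs with $|Tv|>r_t$. By Proposition \ref{noconf}, any finitely supported probability on $\mathcal B_t$ violates \eqref{coupling}, and thus satisfies $\max_\pi\E[h_\pi(x)+h_\pi(x')]\ge e^t$. The set of priors is convex and weakly compact. The minimax theorem therefore gives a prior $\pi_t$ such that
\begin{equation}\label{separate}
h_{\pi_t}(x)+h_{\pi_t}(x')\ge e^t,\qquad(x,x')\in\mathcal B_t.
\end{equation}
If $\mathcal B_t$ is empty, any prior will do. Take $\pi=\sum_{t\ge1}2^{-t}\pi_t$.

By \eqref{evalue} and Markov's inequality, $h_\pi(\xi)\le1/\epsilon$ with probability at least $1-\epsilon$. On this event, \eqref{est} gives $h_\pi(\xi)+h_\pi(Y-\widehat\mu)\le3/\epsilon$. For $t=\lceil4\log(3/\epsilon)\rceil$, which is at most $9\log(\epsilon^{-1})$, we deduce that
$$
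h_{\pi_t}(\xi)+h_{\pi_t}(Y-\widehat\mu)\le2^t\cdot3/\epsilon<e^t.
$$
By \eqref{separate}, the pair $(\xi,Y-\widehat\mu)$ is not in $\mathcal B_t$, which means that $|\widehat\theta-\theta|\le r_t$.
\end{proof}

Together with the lower bound of Proposition \ref{lower} below, this gives \eqref{main}.

\begin{cor}\label{GM}
Let $K$ be a subspace, $pm>4$ and $\epsilon\le1/100$. Let $c_p=(\E|g|^p)^{-1/p}$, where $g$ is a standard normal variable. Then
$$
\frac{c_p}{\sqrt{8m}}\,\Gamma\Bigl(\frac{\log(\epsilon^{-1})}{2pm}\Bigr)\le r(\epsilon)\le\frac C\tau\,\Gamma\Bigl(\frac{18}\tau\log(\epsilon^{-1})\Bigr).
$$
\end{cor}

\section{Upper bounds for confusable noise vectors}

Fix $t\ge1$ and a $t$-coupling $\P$. We will first choose scales $s$ adapted to $\P$, then a linear map $W$ adapted to $s$, and finally bound $|Wv|$.

\subsection{Choice of the scales}

If $v_i$ is large in some direction, then for each $j$ one of $x_{ij}$ and $x'_{ij}$ is large in that direction. More precisely, for a unit vector $a_i$,
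$$
|\ip{a_i}{v_i}|^{p/2}\le2^{p/2}\sqrt{\bigl(1+|\ip{a_i}{x_{ij}}|^p\bigr)\bigl(1+|\ip{a_i}{x'_{ij}}|^p\bigr)}.
$$
Multiply these inequalities over $j$ and over $i\in S$. Since $2^{p/2+1}\le4^{p/2}$, the Cauchy--Schwarz inequality and \eqref{coupling} give
\begin{equation}\label{joint}
\E\Bigl[\prod_{i\in S}\bigl|\tfrac14\ip{a_i}{v_i}\bigr|^{pm/2}\Bigr]\le\E\sqrt{f_{S,a}(x)f_{S,a}(x')}\le e^t.
\end{equation}
So $v$ has joint moments of order $pm/2$, and our assumption is that this order exceeds two. The factor $e^t$ makes \eqref{joint} useless for small sets $S$. The next lemma removes this factor, in exchange for an inflation of the scales.

\begin{lemma}\label{pin}
There are $s\in\cS_{t/\tau}$ and an event $\Omega$ of positive probability such that $\P^*=\P(\,\cdot\mid\Omega)$ is a $(4t/\tau)$-coupling and, for all $A\subset\{1,\dots,n\}$ and all $w_i\in\R^{d_i}$,
\begin{align}
\P^*\bigl(|\ip{w_i}{v_i}|>1\text{ for all }i\in A\bigr)&\le\prod_{i\in A}\min\bigl\{1,(8s_i|w_i|)^\gamma\bigr\},\label{spread}\\
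\E^*\Bigl[\prod_{i\in A}\ip{w_i}{v_i}^2\Bigr]&\le\prod_{i\in A}Vs_i^2|w_i|^2,\qquad\text{where }V=192/\tau.\label{second}
\end{align}
\end{lemma}

\begin{proof}
For non-negative integers $\ell=(\ell_i)$ with sum $|\ell|_1$ and unit vectors $a=(a_i)$, let
$$
\Omega(\ell,a)=\bigl\{|\ip{a_i}{v_i}|\ge4\cdot2^{\ell_i}\text{ for all $i$ such that }\ell_i\ge1\bigr\},\qquad J(\ell,a)=2^{\gamma|\ell|_1}\,\P\bigl[\Omega(\ell,a)\bigr].
$$
We have $J(0,a)=1$. By \eqref{joint} and Markov's inequality, $J(\ell,a)\le e^t2^{-\tau|\ell|_1}$. As $\P$ takes finitely many values, $J$ reaches its maximum at some $(\ell,a)$. Put $\Omega=\Omega(\ell,a)$ and $s_i=2^{\ell_i}$. From $J(\ell,a)\ge1$ we get
$$
\prod_is_i=2^{|\ell|_1}\le e^{t/\tau},\qquad\P(\Omega)\ge2^{-\gamma|\ell|_1}\ge e^{-3t/\tau}.
$$
Hence $s\in\cS_{t/\tau}$, and $\P^*$ is a $(4t/\tau)$-coupling.

To prove \eqref{spread}, we may assume that $0<8s_i|w_i|<1$ for all $i\in A$. Put $k_i=\lfloor-\log_2(4s_i|w_i|)\rfloor\ge1$. Define $(\ell',a')$ by replacing $(\ell_i,a_i)$ with $(\ell_i+k_i,w_i/|w_i|)$ for each $i\in A$. The intersection of $\Omega$ with the event in \eqref{spread} is contained in $\Omega(\ell',a')$. Since $J(\ell',a')\le J(\ell,a)$, its probability is at most $\P(\Omega)\prod_{i\in A}2^{-\gamma k_i}$. This proves \eqref{spread}, because $2^{-k_i}\le8s_i|w_i|$.

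To get \eqref{second}, apply \eqref{spread} to the vectors $w_i/y_i$ and integrate against $\prod_{i\in A}2y_i\,dy_i$, using
$$
\int_0^\infty2y\min\{1,(c/y)^\gamma\}\,dy=\frac{\gamma c^2}{\gamma-2}\le\frac{3c^2}\tau.\qedhere
$$
\end{proof}

\subsection{Choice of the linear map}

The best linear map for the scales $s$ may draw most of its variance from a few observations, whose contributions could then line up. We need a map that also spreads its variance. Let
$$
R(W)^2=\Tr\Sigma_W(s)+t\,\|\Sigma_W(s)\|+t\max_is_i^2\|W_i\|_2^2.
$$
The supremum in the definition of $\Gamma$ controls the additional term.

\begin{lemma}\label{flat}
For any $s\in\cS_{t/\tau}$, there is $W$ such that $\Delta(W)^2+R(W)^2\le\Gamma(2t/\tau)^2$.
\end{lemma}

\begin{proof}
For a probability vector $\lambda$ on $\{1,\dots,n\}$, let
$$
F(\lambda,W)=\Delta(W)^2+t\,\|\Sigma_W(s)\|+\sum_i(1+t\lambda_i)s_i^2\|W_i\|_2^2,
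$$
so that $\max_\lambda F(\lambda,W)=\Delta(W)^2+R(W)^2$. The scales $s_i'=s_i\sqrt{1+t\lambda_i}$ are not smaller than the $s_i$ and belong to $\cS_{2t/\tau}$. Therefore $\inf_WF(\lambda,W)\le\Gamma(2t/\tau)^2$ for every $\lambda$. The set $\{W:\Delta(W)<\infty\}$ is an affine space containing $T$. On this space $F$ is convex, continuous and coercive in $W$, and it is affine in $\lambda$. The minimax theorem gives the result.
\end{proof}

\subsection{A dimension-free bound}

\begin{prop}\label{pac}
Let $s$ and $\P^*$ be as in Lemma \ref{pin}. For any linear map $W:\cE\to\R^d$,
$$
\E^*|Wv|\le\frac C\tau\,R(W).
$$
\end{prop}

The proof is in Section \ref{proofpac}. It splits $\ip u{Wv}$ into moderate and large terms. The test functions $f_w$ control the sum of the moderate terms, and \eqref{spread} controls the number of large ones, in both cases uniformly in the direction $u$.

For the map $W$ of Lemma \ref{flat}, we obtain
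$$
\E^*|Tv|\le\Delta(W)+\E^*|Wv|\le\frac C\tau\,\Gamma(2t/\tau).
$$
The support of $\P^*$ is contained in that of $\P$, so Proposition \ref{noconf} is proved.

\section{Estimates under a fourth moment assumption}

The limiting case $pm=4$ consists of a fourth moment bound without replicates and a covariance bound with two replicates. Since the dependence on $\tau$ in Proposition \ref{upper} is explicit, this case can be reached by truncation.

\begin{prop}\label{critical}
Assume that $pm=4$ and $\epsilon\le1/3$, and let $\Lambda=\log(2nm\max_id_i/\epsilon)$. For any $K$ and $T$,
$$
r(\epsilon)\le C\Lambda\,\Gamma\bigl(36\Lambda\log(2/\epsilon)\bigr).
$$
\end{prop}

\begin{proof}
Put $\delta=\epsilon/(2nm)$. Since $\E|\xi_{ij}|^2\le d_i$, the event $\{|\xi_{ij}|>e^{\Lambda/2}\}$ has probability at most $\delta$. Using an independent uniform variable for each $(i,j)$, enlarge it to an event $\Omega_{ij}$ of probability exactly $\delta$. Let $\widetilde\xi_{ij}$ be equal to $\E(\xi_{ij}\mid\Omega_{ij})$ on $\Omega_{ij}$ and to $\xi_{ij}$ elsewhere. These vectors are independent and bounded in norm by $e^{\Lambda/2}$, and they satisfy \eqref{noise} by Jensen's inequality. Thus $\widetilde\xi/2$ satisfies \eqref{noise} with the exponent $p+2/\Lambda$, for which $\tau\ge1/(2\Lambda)$.

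Apply to $Y/2$ the estimator of Proposition \ref{upper} designed for this exponent and for the set $K/2$, and double the result. Replacing $K$ with $K/2$ does not increase $\Gamma$. Using Proposition \ref{upper} at level $\epsilon/2$ and the bound $\P(\widetilde\xi\ne\xi)\le\epsilon/2$ ends the proof.
\end{proof}

\section{Lower bounds}

\subsection{Lower bound for Gaussian scale mixtures}

Take $s\in\cS_t$ and consider the noise
\begin{equation}\label{mixture}
\xi_{ij}=c_p\,s_i\,\beta_{ij}\,g_{ij},
\end{equation}
where the $g_{ij}$ are standard Gaussian vectors, the $\beta_{ij}$ are Bernoulli variables with parameter $s_i^{-p}$, and all are independent. It satisfies \eqref{noise}. With probability at least $e^{-pmt}$, all the $\beta_{ij}$ are equal to one. An estimator that fails with probability at most $\epsilon$ under \eqref{mixture} therefore fails with probability at most $e^{pmt}\epsilon$ under Gaussian noise with covariances $c_p^2s_i^2I$. This remains true if the estimator is told $s$ and $\beta$.

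The comparison holds for any set $K$. Up to constants, what separates it from Proposition \ref{upper} is thus the gap between affine and arbitrary estimators in a Gaussian model, a question studied in \cite{Don94,JN18}. For subspaces there is no gap.

\begin{prop}\label{lower}
Let $K$ be a subspace. For any $p\ge2$, $m\ge1$ and $\epsilon\le1/100$,
$$
r(\epsilon)\ge\frac{c_p}{\sqrt{8m}}\,\Gamma\Bigl(\frac{\log(\epsilon^{-1})}{2pm}\Bigr).
$$
\end{prop}

\subsection{Lower bound depending on the number of moments and replicates}

The Cauchy--Schwarz inequality in \eqref{joint} halves the order of the moments. This loss is real, because two confusable noise vectors can share the outliers between them. We show it on the problem of measuring the total flow through a network.

Let $B\ge8$ and $H\ge2$ be integers. To each word $\omega\in\{1,\dots,B\}^H$, completed by two blank letters $\omega_{-1}$ and $\omega_0$, attach the path through the vertices $(k,\omega_{k-1},\omega_k)$, $0\le k\le H$. The network is the union of these paths. An edge of level $k$ is thus labelled by $(\omega_{k-2},\omega_{k-1},\omega_k)$. There are at most $HB^3$ edges, each vertex meets at most $2B$ of them, and there is a single source at level $0$.

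The observations are real and indexed by the edges. The subspace $K$ consists of the signed flows that are conserved at every vertex of levels $1$ to $H-1$. The parameter $\theta$ is the total flow leaving the source.

\begin{prop}\label{network}
In this model, $\Gamma(t)\le8t\sqrt B$ for $1\le t\le\frac H2\log B$. Moreover:
\begin{enumerate}
\item[(i)] if $m=1$, $2\le p<4$, $H=B$ and $\epsilon=1/(25B)$, then $r(\epsilon)\ge\frac17(B/2)^{2/p}$;
\item[(ii)] if $pm=4$, $B\ge H^4$ and $\epsilon=B^{-3}$, then $r(\epsilon)\ge\frac17B^{1/2+1/(4H)}$.
\end{enumerate}
Consequently, when $pm\le4$, no constant $C$ makes the upper bound in \eqref{main} true for all linear models.
\end{prop}

The last assertion follows by letting $B$ go to infinity, with a fixed $H\ge6C$ in case (ii).

When $p=2$ and $m=1$, the sum of the observations of level $1$ has variance at most $B$. Chebyshev's inequality gives it the radius $\sqrt{B/\epsilon}=5B$, while (i) says that no estimator has a radius smaller than $B/14$. So under a variance bound alone, and without replicates, a linear estimator may be optimal at very high confidence, even though the deviations of every mixture \eqref{mixture} with revealed scales in $\cS_t$, for $t$ of order $\log(\epsilon^{-1})$, are much smaller.

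\section{Proofs}

\subsection{Proof of Proposition \ref{pac}}\label{proofpac}

We start with a property of the function $\psi(a)=\log(1+a+a^2/2)$. The error terms below depend only on the difference of the two arguments. This is why outliers common to $x$ and $x'$ do no harm.

\begin{lemma}\label{psi}
For any real numbers $a$ and $a'$, with $\eta=a-a'$,
$$
\eta\le\psi(a)+\psi(-a')+2\log(1+\eta^2)+(|\eta|-2)_+.
$$
\end{lemma}

\begin{proof}
Expanding the product shows that
$$
\exp\bigl[\psi(a)+\psi(-a')\bigr]=(1+\eta/2)^2+(aa'-\eta)^2/4.
$$
If $-1\le\eta\le2$, it follows that $\psi(a)+\psi(-a')\ge2\log(1+\eta/2)\ge\eta-\eta^2/2$, and on this range $\eta^2/2\le2\log(1+\eta^2)$. If $\eta>2$, then $\psi(a)+\psi(-a')\ge0$ and $2\log(1+\eta^2)\ge2$. If $\eta<-1$, the right-hand side of the lemma is non-negative, because $\psi\ge-\log2$.
\end{proof}

We use the PAC-Bayesian inequality in the following form, where $\cK$ is the Kullback--Leibler divergence. Let $\rho_0$ be a probability on $\R^d$, and let $F(b)$, $b\in\R^d$, be positive random variables with $\E^*F(b)\le e^c$ for all $b$. For any $\rho$ we have $\int\log F\,d\rho-\cK(\rho,\rho_0)\le\log\int F\,d\rho_0$. Jensen's inequality then gives
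\begin{equation}\label{PB}
\E^*\sup_\rho\Bigl\{\int\log F\,d\rho-\cK(\rho,\rho_0)\Bigr\}\le c.
\end{equation}

We may assume that $W\neq0$ and, by homogeneity, that $R(W)=t$. Put $z_i=W_iv_i$, $U_i=s_iW_i$ and $Q(b)=\sum_i|U_i^\top b|^2$. The normalization gives
\begin{equation}\label{norm}
\sum_i\|U_i\|_2^2\le t^2,\qquad\max_i\|U_i\|_2^2\le t,\qquad Q(u)\le t\quad\text{for }|u|=1.
\end{equation}
We have to show that $\E^*|\sum_iz_i|\le Ct/\tau$. Below, $u$ ranges over the unit sphere of $\R^d$ and $g$ is a standard Gaussian vector in $\R^d$.

\medskip\noindent\emph{Counting the large terms.}
For $y\ge1$, let $M(y)=\max_u\#\{i:|\ip u{z_i}|>y\}$. We claim that
\begin{equation}\label{count}
\E^*M(y)\le C\,t\,y^{-\kappa},\qquad\text{where }\kappa=\frac{2\gamma}{\gamma+2}\in(1,2).
\end{equation}
Let $N(b)=\#\{i:|\ip b{z_i}|>1\}$ and $q(b)=\sum_i\min\{1,(8|U_i^\top b|)^\gamma\}$. Write $2^{N(b)}$ as $\prod_i(1+\mathbf 1\{|\ip b{z_i}|>1\})$ and expand the product. By \eqref{spread} with $w_i=W_i^\top b$, we get $\E^*2^{N(b)}\le e^{q(b)}$. We may thus apply \eqref{PB} to $F=2^Ne^{-q}$, with $c=0$ and
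$$
\rho_0=\cN(0,\sigma^2I),\qquad\rho_u=\cN(u/y,\sigma^2I),\qquad\sigma=t^{-1/2}y^{-2/(\gamma+2)}.
$$
The divergence is $\cK(\rho_u,\rho_0)=1/(2y^2\sigma^2)=ty^{-\kappa}/2$. If $|\ip u{z_i}|>y$, then by symmetry $|\ip b{z_i}|>1$ with $\rho_u$-probability at least $1/2$. Hence $\sup_u\int N\,d\rho_u\ge M(y)/2$. On the other hand,
$$
q(u/y+\sigma g)\le\sum_i\bigl(16|U_i^\top u|/y\bigr)^2+\sum_i\bigl(16\sigma|U_i^\top g|\bigr)^\gamma.
$$
Since $\E|U_i^\top g|^4\le3\|U_i\|_2^4$, we have $\E|U_i^\top g|^\gamma\le3\|U_i\|_2^\gamma$. The first two bounds in \eqref{norm} give $\sum_i\|U_i\|_2^\gamma\le t^{1+\gamma/2}$. Therefore
$$
\int q\,d\rho_u\le C\bigl(ty^{-2}+\sigma^\gamma t^{1+\gamma/2}\bigr)\le Cty^{-\kappa},
$$
and \eqref{count} follows from \eqref{PB}. As $1/(\kappa-1)=(\gamma+2)/(\gamma-2)\le5/\tau$, integration yields
\begin{equation}\label{large}
\E^*\sup_u\sum_i\bigl(|\ip u{z_i}|-1\bigr)_+\le\int_1^\infty\E^*M(y)\,dy\le\frac{Ct}\tau.
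\end{equation}

\medskip\noindent\emph{Summing all the terms.}
Now let $\rho_0=\cN(0,I/t)$ and $\rho_u=\cN(u,I/t)$. Then $\cK(\rho_u,\rho_0)=t/2$, and $\int Q\,d\rho_u\le2t$ by \eqref{norm}. Apply Lemma \ref{psi} with $a=\ip{W_i^\top b}{x_{i1}}$ and $a'=\ip{W_i^\top b}{x'_{i1}}$, so that $\eta=\ip b{z_i}$, and sum over $i$. Since $|W^\top b|^2\le Q(b)$, we get
\begin{equation}\label{split}
\begin{aligned}
\ip b{Wv}\le{}&\log f_{W^\top b}(x)+\log f_{-W^\top b}(x')+Q(b)\\
&+2\sum_i\log\bigl(1+\ip b{z_i}^2\bigr)+\sum_i\bigl(|\ip b{z_i}|-2\bigr)_+.
\end{aligned}
\end{equation}
We apply $\E^*\sup_u\int\cdot\;d\rho_u$ to each term. The left-hand side gives $\E^*|Wv|$.

Since $\P^*$ is a $(4t/\tau)$-coupling, \eqref{PB} bounds the contribution of each of the first two terms by $4t/\tau+t/2$. The third term contributes at most $2t$.

For the fourth term, expanding the product and using \eqref{second} shows that
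$$
\E^*\prod_i\bigl(1+\ip b{z_i}^2\bigr)\le e^{VQ(b)}.
$$
By \eqref{PB}, its contribution is at most $2(t/2+2Vt)$.

For the last term, write $b=u+g/\sqrt t$ and use $(|y|-1)_+\le y^2/4$ to obtain
$$
\int\bigl(|\ip b{z_i}|-2\bigr)_+\,\rho_u(db)\le\bigl(|\ip u{z_i}|-1\bigr)_++\frac{|z_i|^2}{4t}.
$$
Applying \eqref{second} to each row of $W_i$ gives $\E^*\sum_i|z_i|^2\le V\sum_i\|U_i\|_2^2\le Vt^2$. With \eqref{large}, the last term contributes at most $Ct/\tau+Vt/4$.

Adding the five contributions gives $\E^*|Wv|\le Ct/\tau$. \hfill$\square$

\subsection{Proof of Proposition \ref{lower}}

Let $t=\log(\epsilon^{-1})/(2pm)$ and $s\in\cS_t$. Let $\widehat\theta$ have radius $r$ at level $1-\epsilon$. By the discussion following \eqref{mixture}, it has radius $r$ at level $1-\sqrt\epsilon$ under Gaussian noise with covariances $c_p^2s_i^2I$.

In this Gaussian model, give $\mu$ a centered isotropic Gaussian prior on $K$. The posterior law of $\theta$ is Gaussian, and by Anderson's inequality \cite{And55} no ball of radius $r$ has more posterior mass than the one centered at the posterior mean. As the prior variance goes to infinity, the posterior covariance tends to $S=c_p^2\Sigma(s)/m$. Hence
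$$
\P(|Z|>r)\le\sqrt\epsilon\le1/10,\qquad\text{where }Z\sim\cN(0,S).
$$
We may assume that $S\ne0$. Since $\E|Z|^4\le3(\Tr S)^2$, the Paley--Zygmund inequality gives $\P(|Z|^2>\Tr S/4)\ge3/16$. So $r^2\ge\Tr S/4$. A standard normal variable satisfies $\P(|g|>y)\ge e^{-y^2}/2$ for $y\ge0$. Looking along the top eigenvector of $S$, we deduce that
$$
r^2\ge\|S\|\log\frac1{2\sqrt\epsilon}\ge\frac14\|S\|\log(\epsilon^{-1})\ge t\,\|S\|.
$$
Thus $8r^2\ge\Tr S+t\|S\|$. It remains to take the supremum over $s$. \hfill$\square$

\subsection{Proof of Proposition \ref{network}}

\noindent\emph{The bound on $\Gamma$.}
Let $s\in\cS_t$, with $1\le t\le\frac H2\log B$. Call an edge $e$ heavy if $s_e>\sqrt B$. The number of heavy edges is less than $2t/\log B$, which is at most $\min\{H,t\}$. Let $A$ be the set of vertices joined to the source by heavy edges, regardless of their orientation. It has at most $1+t$ elements and contains no vertex of level $H$.

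By conservation, the flow leaving $A$ minus the flow entering $A$ is an unbiased estimator of $\theta$. It uses at most $2B(1+t)$ edges. None of them is heavy, and at most $t$ of them have $\log s_e>1$. Its variance is therefore at most $2\exp(2)B(1+t)+tB\le31tB$. Hence $\Gamma(t)^2\le(1+t)\,31tB\le64t^2B$.

\medskip\noindent\emph{Two confusable noise distributions.}
Put $a=B/2$ in case (i) and $a=B^{1+1/(2H)}$ in case (ii). Define $q$ and $L$ by
$$
(1+1/q)^m=a^2,\qquad L=(5q)^{-1/p}.
$$
Since $m\le2$ and $a\ge4$, we have $q\le1$ and $1/q\ge a^{2/m}/2$. Hence $L/2\ge a^{2/(pm)}/7$.

Let the $N_{ej}$ be independent Poisson variables with mean $q$. Put $\xi_{ej}=L(N_{ej}-q)$ on the odd levels and $\xi_{ej}=-L(N_{ej}-q)$ on the even levels. This noise satisfies \eqref{noise}, because for $2\le p\le4$,
$$
\E|N-q|^p\le\E(N-q)^2+\E(N-q)^4=2q+3q^2\le5q.
$$
Draw an independent uniform word $\omega$. Define $\xi^{\rm o}$ by adding one to $N_{ej}$ for all $j$ and all edges $e$ of odd level on the path of $\omega$. Define $\xi^{\rm e}$ in the same way with the even levels. Then $\xi^{\rm o}-\xi^{\rm e}$ equals, in each replicate, the flow $v_\omega$ of intensity $L$ along the path. This flow belongs to $K$, and $Tv_\omega=L$.

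\medskip\noindent\emph{A second moment computation.}
This step follows the usual analysis of planted paths, as in \cite{ACHZ08}. The density of the law of $\xi^{\rm o}$ with respect to that of $\xi$ is $D=\E_\omega\prod_{e,j}(N_{ej}/q)$, where $e$ ranges over the odd edges of the path. Since $\E(N/q)^2=1+1/q$,
$$
\E(D^2)=\E\bigl(a^{2n(\omega,\omega')}\bigr),
$$
where $n(\omega,\omega')$ is the number of odd edges shared by two independent uniform paths.

Split the set of positions where $\omega$ and $\omega'$ agree into maximal intervals. An interval of length $\ell$ gives $\ell$ shared edges if it starts at position $1$, and $(\ell-2)_+$ shared edges otherwise. These edges lie on consecutive levels, and among $k$ consecutive levels at most $(k+1)/2$ are odd. So an initial interval contributes a factor at most $a^{\ell+1}$, and any other interval a factor at most $a^{\ell-1}$. The words agree on given disjoint intervals with probability $\prod B^{-\ell}$. Summing over all families of disjoint intervals,
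$$
\E(D^2)\le\chi:=(1+a\Theta)(1+\Theta/a)^H,\qquad\text{where }\Theta=\sum_{\ell=1}^H(a/B)^\ell.
$$
The same bound holds for $\xi^{\rm e}$. In case (i), $\Theta\le1$ and $\chi\le\exp(2)(1+B/2)\le5B$. In case (ii), $\Theta\le H\sqrt B\le B^{3/4}$ and $H\Theta\le a\le B^{5/4}$, so that $\chi\le\exp(1)(1+B^2)\le3B^2$. In both cases $4\chi\epsilon<1$.

\medskip\noindent\emph{End of the proof.}
Suppose that $\widehat\theta$ has radius $r<L/2$ at level $1-\epsilon$. Let $\phi(\mu,x)$ be the indicator of $|\widehat\theta(\mu+x)-T\mu|>r$. Since $\mu+\xi^{\rm o}=(\mu+v_\omega)+\xi^{\rm e}$,
$$
\phi(\mu,\xi^{\rm o})+\phi(\mu+v_\omega,\xi^{\rm e})\ge1,\qquad\mu\in K.
$$
The finitely many vectors $v_\omega$ generate a lattice contained in $K$. Let $\overline\phi_k(x)$ be the average of $\phi(\mu,x)$ over a box of side $k$ in this lattice. Translation by $v_\omega$ changes a fraction $O(1/k)$ of the box, so
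$$
\overline\phi_k(\xi^{\rm o})+\overline\phi_k(\xi^{\rm e})\ge1-O(1/k).
$$
But $0\le\overline\phi_k\le1$ and $\E[\overline\phi_k(\xi)]\le\epsilon$. By the Cauchy--Schwarz inequality, the expectation of the left-hand side is at most $2\sqrt{\chi\epsilon}<1$. This is a contradiction for large $k$. Thus $r(\epsilon)\ge L/2\ge a^{2/(pm)}/7$, which gives (i) and (ii). \hfill$\square$

\section{Extension to dependent noise and to filtering}

The proof of Proposition \ref{upper} uses the distribution of the noise only through \eqref{evalue}. Each test function is a product of factors depending on one noise vector each. The proposition therefore remains true if the $\xi_{ij}$, listed in some fixed order, satisfy \eqref{noise} conditionally on the previous ones. Moreover, the bound holds on the event $\{h_\pi(\xi)\le1/\epsilon\}$ for all $\mu\in K$ simultaneously. So $\mu$ may be random and may depend on the noise.

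This covers the state space model
$$
Z_{k+1}=A_kZ_k+G_k\zeta_k,\qquad y_k=C_kZ_k+G_k'\zeta_k',
$$
over a finite horizon. Here the matrices are known, $G_k$ and $G_k'$ are invertible, the initial state is unknown, and both noise sequences satisfy \eqref{noise} with $p>4$. The equations can be rewritten as
$$
0=G_k^{-1}(A_kZ_k-Z_{k+1})+\zeta_k,\qquad(G_k')^{-1}y_k=(G_k')^{-1}C_kZ_k+\zeta_k'.
$$
This is \eqref{model} with $m=1$, where $\mu$ is a linear function of the trajectory. Let $\theta$ be any linear function of the trajectory that is determined by $\mu$, for instance the current state of an observable system. Then $\Sigma(s)$ is the error covariance of the Kalman smoother with a diffuse initial state, after each noise covariance has been multiplied by its factor $s_i^2$. Proposition \ref{upper} applies. So does the proof of Proposition \ref{lower}, with the Gaussian prior placed on the initial state. Thus Corollary \ref{GM} gives the optimal deviations in filtering and smoothing when the process noise and the observation noise are both heavy-tailed.

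\section{Examples}

Let $K$ be a subspace and write $\Sigma=\Sigma(1,\dots,1)$. Evaluating $\Gamma$ is a question of linear algebra, thanks to the formula
\begin{equation}\label{var}
u^\top\Sigma(s)u=\sup\Bigl\{\ip u{Tv}^2:\ v\in K,\ \sum_i|v_i|^2/s_i^2\le1\Bigr\}.
\end{equation}

\subsection{Designs with small leverage}

Let $\lambda$ be the largest leverage of an observation, that is, the smallest number such that $|v_i|^2\le\lambda|v|^2$ for all $i$ and all $v\in K$. For $s\in\cS_t$ and a unit vector $v\in K$, Jensen's inequality gives
$$
\sum_i|v_i|^2/s_i^2\ge\exp\Bigl(-2\sum_i|v_i|^2\log s_i\Bigr)\ge e^{-2\lambda t}.
$$
By \eqref{var}, whatever the map $T$,
$$
\Gamma(t)\le e^{\lambda t}\sqrt{\Tr\Sigma+t\,\|\Sigma\|}.
$$
So the deviations are of Gaussian order as long as $\log(\epsilon^{-1})=O(1/\lambda)$.

As a special case, take $3n$ independent vectors with a common mean $\theta$ and covariances bounded by a known invertible matrix $S$. After multiplication by $S^{-1/2}$, this is our model with $p=2$, $m=3$, $\lambda=1/n$ and $\Sigma=S/n$. For every $\epsilon\le1/3$, the same estimator satisfies, with probability at least $1-\epsilon$,
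$$
|\widehat\theta-\theta|\le C\epsilon^{-C/n}\sqrt{\frac{\Tr S+\|S\|\log(\epsilon^{-1})}n}.
$$
This is the rate of \cite{LM19}, whose estimator depends on $\epsilon$ but does not need $S$.

\subsection{Designs with many parameters}

Small leverage is not necessary. Suppose that for some $c>0$, removing any $k$ observations leaves at least a fraction $c$ of $|v|^2$, for every $v\in K$. If $s\in\cS_t$, at most $t$ indices have $\log s_i>1$. Hence for $t\le k$, \eqref{var} gives
$$
\Gamma(t)\le\frac{e}{\sqrt c}\,\sqrt{\Tr\Sigma+t\,\|\Sigma\|}.
$$
Consider for instance a standard Gaussian design with $n$ rows and $n/2$ columns. The usual bounds on singular values, with a union bound over the removed rows, show that with overwhelming probability the hypothesis holds with a numerical $c$ and with $k$ proportional to $n$. When $p>4$, any single coefficient or group of coefficients can then be estimated with its own Gaussian deviations, down to values of $\epsilon$ exponentially small in $n$. Yet in this regime the regression function cannot even be estimated consistently.

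\subsection{Parameters seen by few observations}

If a real parameter enters only $k$ observations, and is their common mean, the inequality between the arithmetic and geometric means gives
$$
\Gamma(t)=e^{t/k}\sqrt{(1+t)/k}.
$$
The deviations are Gaussian until $\log(\epsilon^{-1})$ is of order $k$, and polynomial in $1/\epsilon$ afterwards. The function $\Gamma$ locates this transition for any design.

\section{Conclusion}

With three replicates and a covariance bound, or with more than four moments, the optimal deviations in a linear model are described by Gauss--Markov covariances alone. One computes the Gaussian confidence radius after the worst inflation of the noise levels that is compatible with the confidence level. With fewer moments or replicates, outliers can be shared between two explanations of the same data, and this description fails.

Several questions remain open. We do not know what replaces $\Gamma$ when $pm<4$, or the exact size of the loss when $pm=4$. We have treated only Euclidean norms. Finally, it would be useful to identify classes of designs, beginning with state space models, for which the radius of Corollary \ref{GM} can be reached in polynomial time.

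\end{document}
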